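\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\mathbb P}
\renewcommand{\P}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\BMO}{\mathrm{BMO}^{-1}}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}

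\begin{document}

\title[3D NSEs with transport noise and large $\BMO$ data]{Pathwise global regularity for the 3D Navier--Stokes equations with transport noise and large $\BMO$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transport noise is known to prevent blow-up in the periodic 3D Navier--Stokes equations (NSEs), with high probability, for data in $H^{1/2}$ or in subcritical spaces of positive smoothness. We prove this for large data in the Koch--Tataru space $\BMO$ that are small below the scale of the noise. The result holds on the torus and on the whole space, one event serves all data simultaneously, and the noise has fourteen wave vectors. For $H^1$ data and noise frequency $N$, the probability of blow-up is at most $e^{-cN^2}$. In the underlying a priori bounds, the small-scale condition cannot be removed and the exponent $2$ cannot be increased.
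\end{abstract}

\maketitle

\section{Introduction}

We consider the NSEs with Stratonovich transport noise on $\R^3$ or on $\T^3=\R^3/\Z^3$:
\begin{equation}\label{eq:NS}
\dd u=\big[\Delta u-\p\dv(u\otimes u)\big]\dd t+\sqrt{\tfrac{3\mu}{2}}\sum_{k,\alpha}\theta_k\,\p\big[(\sigma_{k,\alpha}\cdot\nabla)u\big]\circ\dd W^{k,\alpha},\qquad u(0)=u_0.
\end{equation}
Here $\p$ is the Helmholtz projection, $\mu>0$ is the noise intensity, and $\theta$ is a unit vector of $\ell^2(\Z^3\setminus\{0\})$. The noise is described in Subsection~\ref{ss:noise}. All initial data are divergence-free.

Agresti \cite[Theorem 4.1]{A} proved the following. Given $M\ge1$, $\eps\in(0,1)$ and $p,q\in(2,\infty)$ with $2/p+3/q<2$, there are $\mu$ and a finitely supported $\theta$ such that each $u_0$ with $\|u_0\|_{B^{1-2/p}_{q,p}(\T^3)}\le M$ has a global smooth solution with probability greater than $1-\eps$. Ye \cite{Y} then treated each fixed datum in the critical space $H^{1/2}(\T^3)$. Our main result implies both existence statements.

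\begin{theorem}[Informal statement of Theorem \ref{t:main} and Corollary \ref{c:main}]
Let $\mathcal K$ be a compact subset of $\mathrm{VMO}^{-1}$, or a bounded subset of $\BMO\cap B^{-1+\sigma}_{\infty,\infty}$ with $\sigma>0$, on $\R^3$ or on $\T^3$. Let $M$ be its radius in $\BMO$, and let $\mu\ge CM$, where $C$ is an absolute constant. For every $\eps>0$ there is $\theta$ with fourteen non-zero entries such that
\[
\P\big(\text{for every $u_0\in\mathcal K$, \eqref{eq:NS} has a global smooth solution}\big)\ge1-\eps .
\]
\end{theorem}

This goes beyond \cite{A,Y} in four respects.
\begin{itemize}
\item \emph{Data.} We reach the Koch--Tataru class. Recall that $H^{1/2}\subset L^3\subset\mathrm{VMO}^{-1}$. The balls may have any smoothness greater than $-1$.
\item \emph{Quantifiers.} The exceptional event does not depend on $u_0$. The datum may even be chosen with knowledge of the whole noise path.
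\item \emph{Domain.} The whole space is covered, and no decay at infinity is required.
\item \emph{Rate.} The results in \cite{A,Y} give no rate in the noise frequency $N$. We obtain a stretched exponential rate on subcritical balls, and the rate $e^{-cN^2}$ on balls of $H^1(\T^3)$. The latter is optimal for the Serrin norm (Theorem \ref{t:rate}).
\end{itemize}
Our $\theta$ is normalized and radially symmetric, as required in \cite{A}. It differs from the choice made in the proofs of \cite{A,Y}, which uses all modes with $N\le|k|\le2N$.

\subsection{Comparison with the deterministic 3D NSEs}
For $\mu=0$, Koch and Tataru \cite{KT} proved local well-posedness if $u_0$ is small in $\BMO$ below some scale, and global well-posedness if it is small at all scales. Theorem \ref{t:main} says that, with noise, a hypothesis of the first kind yields a conclusion of the second kind. Palasek \cite{P} showed that the usual a priori bounds fail on large balls of $\BMO$. We deduce that no noise with finitely many modes restores them (Theorem \ref{t:nec}).

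\subsection{Related works}
The effective viscosity produced by high-frequency transport noise was found by Galeati \cite{G}. Flandoli and Luo \cite{FL} applied it to the vorticity equation and computed the value $3\mu/5$ that appears below. Convergence rates and large deviations for such scaling limits are studied in \cite{FGL} and \cite{GL}. The estimate of the low modes in Subsection \ref{ss:upper} follows these works. Local theory for \eqref{eq:NS} is taken from \cite{AV1,AV2}.

The proof in \cite{A} treats \eqref{eq:NS} as a homogenization problem and develops a large-scale regularity theory. We keep that point of view but use two other classical tools: Bloch waves \cite{CV,OZ}, and expansions of fundamental solutions with a corrector \cite{AL,GS}.

\section{Proof outline}

Our noise has period $1/N$. After rescaling, the problems for all $N$ become one problem on $\R^3$ with a fixed periodic noise. Its linear propagator is a pseudo-differential operator, and the symbol solves an SPDE on one cell.

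The Helmholtz projection makes the symbol singular on the lattice. However, energy estimates still give two square-integrable derivatives in the frequency variable. Since $2>3/2$, the kernel is integrable, and we obtain pathwise bounds in the operator norm of $L^\infty$.

In Section \ref{s:lin} we expand the propagator in two regimes. For short times it is the heat flow composed with a random shift. For long times it is the heat flow with viscosity
\[
\nu=1+\tfrac35\mu,
\]
preceded by a corrector that only sees oscillations at the scale of a cell. In both regimes the error gains a power of time over the critical scaling. Hence, in Section \ref{s:nonlin}, the only critical estimate needed is the deterministic one from \cite{KT}.

Section \ref{s:rate} is independent of this construction. It rests on the fact that difference quotients of step $1/N$ commute with the noise.

\subsection{Notation}
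We write $\jb x=(1+|x|^2)^{1/2}$, and $P_\zeta$ for the orthogonal projection onto $\zeta^\perp$. For operators, $\|\cdot\|$ is the norm on bounded continuous functions. We set $\osc F=\sup_{|x-y|\le1}|F(x)-F(y)|$. Constants $C$ are independent of $\mu$ and $N$, while $C_\mu$ and the constants in $\lesssim$ may depend on $\mu$. Throughout, $\delta=10^{-3}$.

\section{Preliminaries}

\subsection{The structure of the noise}\label{ss:noise}
As in \cite{A,FL}, $\sigma_{k,\alpha}=a_{k,\alpha}e^{2\pi ik\cdot x}$, where $a_{k,\alpha}=a_{-k,\alpha}$, $\alpha=1,2$, form an orthonormal basis of $k^\perp$. The complex Brownian motions satisfy $\overline{W^{k,\alpha}}=W^{-k,\alpha}$ and $[W^{k,\alpha},W^{k',\alpha'}]_t=2t\,\mathbf 1_{k=-k'}\mathbf 1_{\alpha=\alpha'}$. For $N$ a power of $2$, define $\theta^N\ge0$ by
\begin{equation}\label{eq:theta}
(\theta^N_k)^2=\tfrac1{15}\mathbf 1_{|k|^2=N^2}+\tfrac3{40}\mathbf 1_{|k|^2=3N^2}.
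\end{equation}
If $4$ divides $|k|^2$, all entries of $k$ are even. Thus the support of $\theta^N$ is $N\Lambda$, where $\Lambda$ consists of the fourteen vectors $\pm e_i$ and $(\pm1,\pm1,\pm1)$. The weights are those of the classical fourteen-point cubature rule on the sphere. With $\theta_l=\theta^1_l$, $\hat l=l/|l|$ and orthonormal vectors $e,e'$, one has
\begin{equation}\label{eq:moments}
\sum_{l\in\Lambda}\theta_l^2=1,\qquad\sum_{l\in\Lambda}\theta_l^2(\hat l\cdot e)^2=\tfrac13,\qquad\sum_{l\in\Lambda}\theta_l^2(\hat l\cdot e)^2(\hat l\cdot e')^2=\tfrac1{15}.
\end{equation}
Taking real and imaginary parts, the noise in \eqref{eq:NS} becomes $\sum_{n=1}^{28}B_nu\circ\dd W^n$. Here the $W^n$ are independent real Brownian motions and $B_n=\p(\sigma_n\cdot\nabla)\p$ is skew-symmetric on $L^2$. We put
\[
Z_t(x)=\sum_n\sigma_n(x)W^n_t,\qquad\Psi_t(x)=x+Z_t(x).
\]

\subsection{Rescaling and It\^o form}
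The Navier--Stokes scaling with factor $2\pi N$ preserves $\mu$ and the viscosity. In the new variables, which we call \emph{cell variables}, $\sigma_n=\sum_{l\in\Lambda}\hat\sigma_n(l)e^{il\cdot x}$ and
\[
\sum_n\hat\sigma_n(l)\otimes\hat\sigma_n(l')=3\mu\theta_l^2P_l\mathbf 1_{l=-l'}.
\]
The operator $B_n$ sends the frequency $\zeta$ to $\zeta+l$ with coefficient $b_{n,l}(\zeta)$, and $-\Delta-\frac12\sum_nB_n^2$ is the Fourier multiplier $A$, where
\[
b_{n,l}(\zeta)=i(\hat\sigma_n(l)\cdot\zeta)P_{\zeta+l}P_\zeta,\qquad
A(\zeta)=|\zeta|^2+\tfrac{3\mu}2\sum_l\theta_l^2|P_l\zeta|^2P_\zeta P_{\zeta+l}P_\zeta .
\]
Since $P_l\zeta=P_l(\zeta+l)$, for $j=0,1,2$ and $\zeta\notin\Z^3$ we have
\begin{equation}\label{eq:coef}
|\nabla^jA(\zeta)|\lesssim|\zeta|^{2-j},\qquad|\nabla^jb_{n,l}(\zeta)|\lesssim\min(|\zeta|,|\zeta+l|)^{1-j}.
\end{equation}
By \eqref{eq:moments} and $\frac32(1-\frac23+\frac1{15})=\frac35$,
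\begin{equation}\label{eq:eddy}
A(\zeta)P_\zeta=\nu|\zeta|^2P_\zeta+O(|\zeta|^3).
\end{equation}

\subsection{Koch--Tataru spaces}
For $T\in(0,\infty]$ let
\begin{align*}
\|u\|_{X_T}&=\sup_{t\le T}\sqrt t\,\|u(t)\|_\infty+\sup_{x,\,a^2\le T}\Big(a^{-3}\int_0^{a^2}\!\!\int_{B_a(x)}|u|^2\Big)^{1/2},\\
\|F\|_{Y_T}&=\sup_{t\le T}t\,\|F(t)\|_\infty+\sup_{x,\,a^2\le T}a^{-3}\int_0^{a^2}\!\!\int_{B_a(x)}|F|.
\end{align*}
Set $\|u_0\|_{\BMO_a}=\|e^{t\Delta}u_0\|_{X_{a^2}}$ and $\BMO=\BMO_\infty$. The space $\mathrm{VMO}^{-1}$ consists of those $u_0\in\BMO$ with $\|u_0\|_{\BMO_a}\to0$ as $a\to0$. Mean-zero fields on $\T^3$ are viewed as periodic fields on $\R^3$.

Let $\Gamma_t=e^{t\Delta}\p\dv$. Its kernel $k_t$ satisfies $|\nabla^jk_t(z)|\le C_j(\sqrt t+|z|)^{-4-j}$. By \cite{KT},
\begin{equation}\label{eq:KT}
\Big\|\int_0^t\Gamma_{t-s}F(s)\,\dd s\Big\|_{X_T}\le C\|F\|_{Y_T},\qquad\|\Gamma_tH\|_{X_\infty}\le C\|H\|_\infty .
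\end{equation}
In particular, if $\|u_0\|_{\BMO_a}$ is small, the deterministic NSEs with viscosity $1$ have a unique small solution $v\in X_{a^2}$, and $\|v\|_{X_{a^2}}\le2\|u_0\|_{\BMO_a}$. We call $v$ the Koch--Tataru solution. It is bounded if $u_0$ is bounded.

\subsection{Solutions to the stochastic 3D NSEs}
On $\T^3$ we use the following facts on the maximal strong (It\^o) solution $(u,\tau)$.
\begin{itemize}
\item[(S1)] If $u_0\in L^3$, or $u_0\in B^{1-2/p}_{q,p}$ with $p,q$ as in the introduction, then $(u,\tau)$ exists and is unique. Almost surely, $\tau>0$, $u(t)-u_0\to0$ as $t\downarrow0$ in a Besov space that embeds into $\BMO$, and $u\in C((0,\tau);C^\infty)$. On $\{\tau<\infty\}$, the norm $\|u(t)\|_{C^2}$ is a.s.\ unbounded as $t\uparrow\tau$. See \cite[Section 2]{AV1}. In the Besov case, this is the $(p,q)$-solution of \cite{A}.
\item[(S2)] If $u_0\in H^1$, then $u\in C([0,\tau);H^1)\cap L^2_{\rm loc}([0,\tau);H^2)$, and $\sup_{t<\tau}\|u\|_{H^1}^2+\int_0^\tau\|u\|_{H^2}^2=\infty$ a.s.\ on $\{\tau<\infty\}$. See \cite[Theorem 3.3]{AV2}. The coercivity required there is verified in the proof of \eqref{eq:enstrophy}.
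\end{itemize}

To treat all data at once, we use Duhamel's formula. We work in cell variables. Let $\gamma(\eta)F=iP_\eta F\eta$ be the symbol of $\p\dv$. For $\eta\notin\Z^3$ and $s\ge0$, let $g=(g_k(s,t,\eta))_{k\in\Z^3}$ solve, for $t\ge s$,
\begin{equation}\label{eq:symbol}
\dd g_k=-A(\eta+k)g_k\,\dd t+\sum_{n,l}b_{n,l}(\eta+k-l)g_{k-l}\,\dd W^n,\qquad g_k|_{t=s}=\mathbf 1_{k=0}\gamma(\eta).
\end{equation}
This is a coercive linear equation in $\ell^2$, so it has a unique solution \cite[Chapter 4]{LR}. It satisfies $P_{\eta+k}g_k=g_k$. For a symbol $h=(h_k(\eta))_k$, put $\Op(h)F=\sum_ke^{ik\cdot x}\,(\check h_k*F)$, and define
\[
\TT(s,t)=\Op(g(s,t,\cdot)).
\]
Thus $\TT(s,t)F$ is the solution of the linear part of \eqref{eq:NS} that equals $\p\dv F$ at time $s$. Let $\dot\Delta_j$, $j\in\Z$, be the Littlewood--Paley blocks, and set
\[
G_j=\nabla\Delta^{-1}\dot\Delta_ju_0,\qquad\mathcal S(t)u_0=\sum_j\TT(0,t)G_j,
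\]
so that $\dv G_j=\dot\Delta_ju_0$. By Proposition \ref{p:lin} and Lemma \ref{l:data}, outside a single null set these operators are defined for all $s<t$, all bounded $F$ and all $u_0\in\BMO$.

\begin{definition}[Mild solutions]
A continuous field $u$ on $(0,T)\times\R^3$, with $\|u(t)\|_\infty$ locally bounded on $(0,T)$, is a mild solution if, pointwise,
\begin{equation}\label{eq:mild}
u(t)=\mathcal S(t)u_0-\int_0^t\TT(s,t)(u\otimes u)(s)\,\dd s .
\end{equation}
\end{definition}

Subsection \ref{ss:strong} shows that this notion agrees with the It\^o one on $\T^3$.

\section{Statement of the main results}

The statements are in the original variables. Except in Theorem \ref{t:nec}, $\theta=\theta^N$ is given by \eqref{eq:theta}.

\begin{theorem}[Pathwise global smooth solutions for large $\BMO$ data]\label{t:main}
There are absolute constants $c_0,\beta>0$ with the following property. For all $\mu>0$ and $N$ there is a random variable $\kappa>0$, whose law does not depend on $N$, with
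\begin{equation}\label{eq:tail}
\P(\kappa\le\eps)\le C_\mu\exp(-\eps^{-\beta})\qquad\text{for all }\eps>0,
\end{equation}
such that almost surely the following holds. For every $u_0\in\BMO(\R^3)$ with
\begin{equation}\label{eq:hyp}
\|u_0\|_{\BMO}\le c_0\nu\qquad\text{and}\qquad\|u_0\|_{\BMO_{1/N}}\le\kappa,
\end{equation}
equation \eqref{eq:NS} has a global mild solution $u\in C((0,\infty);C_b^\infty)$, and
\begin{equation}\label{eq:bound}
\|u(t)\|_\infty\le\sqrt{\nu/t}\qquad\text{for all }t>0.
\end{equation}
On any interval $(0,T)$, it is the only mild solution such that
\begin{equation}\label{eq:class}
\|u(t)-v(t)\circ\Psi_t\|_\infty=O(t^{-1/2+\delta})\qquad\text{as }t\downarrow0,
\end{equation}
where $v$ is the Koch--Tataru solution with datum $u_0$.
\end{theorem}

If $u_0$ is bounded, every bounded solution satisfies \eqref{eq:class}. By uniqueness, $u$ is $\Z^3$-periodic whenever $u_0$ is.

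\begin{corollary}[Sets of data and strong solutions]\label{c:main}
Let $\mathcal K$ be bounded by $M$ in $\BMO$, let $\nu>M/c_0$, and set
\[
\eps_N=\sup_{u_0\in\mathcal K}\|u_0\|_{\BMO_{1/N}},\qquad p_N=C_\mu\exp(-\eps_N^{-\beta}).
\]
\begin{enumerate}
\item With probability at least $1-p_N$, all data in $\mathcal K$ have global smooth mild solutions.
\item If $u_0$ is as in {\rm(S1)} and $u_0-\int_{\T^3}u_0\in\mathcal K$, then $\P(\tau<\infty)\le p_N$.
\end{enumerate}
\end{corollary}

If $\mathcal K$ is compact in $\mathrm{VMO}^{-1}$, then $\eps_N\to0$. If $\mathcal K$ is bounded in $B^{-1+\sigma}_{\infty,\infty}$ with $\sigma\in(0,1)$, then $\eps_N=O(N^{-\sigma})$. Each space $B^{1-2/p}_{q,p}(\T^3)$ with $2/p+3/q<2$ embeds into such a space. Hence (2) contains \cite[Theorem 4.1]{A}.

\begin{theorem}[Optimal exponential rate]\label{t:rate}
Let $M\ge1$ and $R>0$. Let $u_0\in H^1(\T^3)$ have mean zero and norm at most $M$.
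\begin{enumerate}
\item There is $\mu_0(M,R)$ such that, for $\mu\ge\mu_0$, there are $c,N_0>0$ depending only on $M,R,\mu$ with
\[
\P(\tau<\infty)\le\P\big(\|u\|_{L^4(0,\tau;L^6)}\ge R\big)\le e^{-cN^2}\qquad\text{for all }N\ge N_0.
\]
\item Let $(v,T_*)$ be the maximal strong solution of the deterministic NSEs with viscosity $1$ and datum $u_0$. If $R<\|v\|_{L^4(0,T_*;L^6)}$, then for every $\mu>0$ there is $c'<\infty$ with
\[
\P\big(\|u\|_{L^4(0,\tau;L^6)}\ge R\big)\ge e^{-c'N^2}\qquad\text{for all large }N.
\]
\end{enumerate}
\end{theorem}

One would like to drop the second condition in \eqref{eq:hyp}. For large $\mu$ the resulting statement is false, whatever constant is allowed in \eqref{eq:bound}.

\begin{theorem}[Necessity of a small-scale condition]\label{t:nec}
There is an absolute constant $C_0$ with the following property. For every $L>0$ there are $u_0^m\in C^\infty(\T^3)$ with $\|u_0^m\|_{\BMO}\le C_0$, and times $t_m\to0$, such that the following holds for every $\mu>0$ and every finitely supported, normalized, radially symmetric $\theta$. Almost surely, for all large $m$, the mild solution $u^m$ with datum $u^m_0$ exists up to time $t_m$ and $\sqrt{t_m}\,\|u^m(t_m)\|_\infty\ge L$.
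\end{theorem}

\begin{remark}
Theorems \ref{t:rate}(2) and \ref{t:nec} concern a priori bounds, and neither produces a singularity. We do not decide whether $\P(\tau=\infty)=1$, or whether global existence without a uniform bound holds on entire critical balls.
\end{remark}

\section{Pathwise expansions of the Stokes propagator}\label{s:lin}

In this section and the next we use cell variables. Let $\varrho_r=\min(1,\sqrt r)$. For an integer $m\ge2$ define
\[
\tn{\Op(h)}_r=\sum_k\jb k^m\int_{\R^3}\Big(1+\frac{|z|}{\sqrt r}\Big)^{1/4}\big|(1-\varrho_r^2\Delta)^m\check h_k(z)\big|\,\dd z .
\]
The operator $J_r=(1-\varrho_r^2\Delta)^{-2}$ has kernel $(8\pi\varrho_r^3)^{-1}e^{-|z|/\varrho_r}$, and
\begin{equation}\label{eq:J}
\|\Op(h)F\|_\infty\le\tn{\Op(h)}_r\,\|J_rF\|_\infty .
\end{equation}
Fix a real Schwartz function $\psi$ with $\hat\psi(0)=1$ and $\hat\psi(\eta)=0$ for $|\eta|\ge1/2$.

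\begin{proposition}[Short- and long-time expansions]\label{p:lin}
The family $\TT$ has a version that is continuous on $\{s<t\}$ in these norms. There are smooth periodic random tensor fields $\Phi_s$ with the following property. Put $r=t-s$ and
\begin{gather*}
\widetilde\TT(s,t)F(x)=(\Gamma_rF)\big(x+Z_t(x)-Z_s(x)\big),\\
\MM_sF=\Phi_s\,(F-\psi*F),\qquad\EE(s,t)=\TT(s,t)-\Gamma_{\nu r}(I+\MM_s).
\end{gather*}
For each $m$ there are $\vartheta\in(0,1/4)$ and a random variable $K\ge1$, with $\|K\|_{L^p(\Omega)}\le C_{\mu,m}p^{C_m}$ for all $p\ge2$, such that a.s.\ for all $0\le s<t$:
\begin{enumerate}
\item[(a)] $\tn{\TT(s,t)}_r\le K(1+t)^\delta\varrho_r^{-\delta}r^{-1/2}$ and $\|\Phi_s\|_{C^4}\le K(1+s)^\delta$;
\item[(b)] $\tn{\TT(s,t)-\widetilde\TT(s,t)}_r\le Kr^{-1/2+10\delta}$ if $t\le4$;
\item[(c)] $\tn{\EE(s,t)}_r\le Kt^\delta r^{-1/2-10\delta}$ if $r\ge1$;
\item[(d)] if $s\le\min(1,t/2)$, the differences $\TT(s,t)-\TT(0,t)$, $\Phi_s-\Phi_0$ and (for $t\ge2$) $\EE(s,t)-\EE(0,t)$ satisfy the bounds in {\rm(a)} and {\rm(c)} with an additional factor $s^\vartheta$.
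\end{enumerate}
\end{proposition}

In the rest of this section, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ with $p\ge2$. Estimates containing $m$ hold for every $m$, and $\lesssim$ allows a factor $C_{\mu,m}p^{C_m}$. By stationarity we take $s=0$ until Subsection \ref{ss:kolm}.

\subsection{Weighted energy estimates}
Fix $\eta\notin\Z^3$. Let $k_*\in\Z^3$ minimize $|\eta+k|$, and put $\xi=\eta+k_*$. Then $|\xi|<1$ and $\jb{k_*}\sim\jb\eta$. For a sequence $y=(y_k)$, let $y^\flat$ be its \emph{slow} component $y_{k_*}$, and let $y^\sharp$ consist of the other, \emph{fast}, components. Let $D$ be multiplication by $|\eta+k|$. We have
\begin{equation}\label{eq:D}
|\eta+k|\ge\tfrac12\ \text{ and }\ |\eta+k|\gtrsim\frac{\jb\eta}{\jb k}\ \text{ for }k\ne k_*,\qquad|\eta+k|\gtrsim\frac{|\xi|\jb\eta}{\jb k}\ \text{ for all }k.
\end{equation}
We keep the symbols $A$ and $B_n$ for the operators on $\ell^2$ in \eqref{eq:symbol}, and write $|y|$ for the $\ell^2$-norm. Define
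\[
\|y\|_E=\sup_{t\ge0}|y(t)|+\|Dy\|_{L^2_t\ell^2},\qquad w_m(t,k)=\jb k^m\big(1+\jb\eta^2\varrho_t^2\big)^me^{\lambda t}.
\]

\begin{lemma}\label{l:energy}
Let $\Pi$ be the identity, the slow projection or the fast projection. Let $\lambda=|\xi|^2/16$. For the fast projection, $\lambda=1/8$ is also allowed. Suppose that $y=\Pi y$ solves
\[
\dd y=(-Ay+f_0+Df)\,\dd t+\sum_n(\Pi B_ny+h_n)\,\dd W^n,
\]
where $f_0=0$ for $t>4$. Then for each $m$ there is $m'$ such that
\[
\big\|\|w_my\|_E\big\|_p\lesssim\big\||\jb k^{m'}y(0)|+\|w_{m'}(f_0,f,h)\|_{L^2_t\ell^2}\big\|_p .
\]
\end{lemma}

\begin{proof}
Skew-symmetry gives $2\jb{Ay,y}=2|Dy|^2+\sum_n|B_ny|^2$ and $\Re\jb{\Pi B_ny,y}=0$. Also $|B_ny|\lesssim|Dy|$ and $2\lambda|y|^2\le|Dy|^2$. It\^o's formula therefore yields
\begin{align*}
\dd\big(e^{2\lambda t}|y|^2\big)+\tfrac12e^{2\lambda t}|Dy|^2\dd t
&\le C_\mu e^{2\lambda t}\big(|y||f_0|+|f|^2+|h|^2\big)\dd t\\
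&\quad+2e^{2\lambda t}\sum_n\Re\jb{y,h_n}\,\dd W^n.
\end{align*}
The Burkholder--Davis--Gundy (BDG) inequality gives the case $m=0$, with constant $C_\mu\sqrt p$.

Next apply this case to $\jb k^i\phi^jy$, where $\phi=1+\jb\eta^2\varrho_t^2$, after truncating $\jb k^i$ at a large level. The weight commutes with $A$. Its commutator with $\Pi B_n$ adds to $h_n$ a term of size $\lesssim\phi^j|\jb k^{i-1}Dy|$, which is absent if $i=0$.

The time derivative of the weight adds the drift $j\jb k^i\jb\eta^2\phi^{j-1}y\mathbf 1_{t<1}$. By \eqref{eq:D}, the fast part of this drift has the form $Df$ with $|f|\lesssim\phi^{j-1}|\jb k^{i+2}Dy|$. The slow part has the form $f_0$ with $|f_0|\lesssim\phi^{j-1}|\jb k^{i+2}y|\mathbf 1_{t<1}$. Induction on $j$, and on $i$ for fixed $j$, completes the proof.
\end{proof}

Take $\lambda=|\xi|^2/16$. We write $y=O_E(c)$ if $\|\|w_my\|_E\|_p\lesssim c$ for all $m$. We write $y=O_2(c)$ if the same holds with $L^2_t\ell^2$ in place of $E$. By \eqref{eq:D},
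\begin{equation}\label{eq:E2}
y=O_E(c)\quad\Longrightarrow\quad y^\sharp=O_2\big(c/\jb\eta\big)\ \text{ and }\ y=O_2\big(c/(|\xi|\jb\eta)\big).
\end{equation}

\subsection{Two derivatives of the symbol}

\begin{lemma}\label{l:der}
We have $g=O_E(|\eta|)$, $g^\flat=O_E(|\xi|)$, $\nabla_\eta g=O_E(1)$ and $\nabla^2_\eta g=O_E\big((|\xi|\jb\eta)^{-1}\big)$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{l:energy}, and it implies $g^\sharp=O_2(1)$. Since $\hat\sigma_n(l)\cdot l=0$, the slow component solves
\begin{equation}\label{eq:slow}
\dd g^\flat=-A(\xi)g^\flat\,\dd t+\gamma(\xi)\,\dd\GG,\qquad\GG(t,\eta)=\sum_{n,l}\int_0^tg_{k_*-l}\otimes\hat\sigma_n(l)\,\dd W^n,
\end{equation}
with $g^\flat(0)=\mathbf 1_{k_*=0}\gamma(\xi)$. Only fast components enter $\GG$. Hence Lemma \ref{l:energy} gives $g^\flat=O_E(|\xi|)$. Together with \eqref{eq:E2}, this yields $g=O_2(1)$.

The coefficients of \eqref{eq:symbol} are smooth in $\eta\notin\Z^3$. Applying Lemma \ref{l:energy} to difference quotients shows that we may differentiate the equation. A first derivative $\partial g$ has initial value $O(1)$ and forcings $Df=-(\partial A)g$ and $h_n=(\partial B_n)g$. By \eqref{eq:coef}, $f,h=O_2(1)$. Thus $\partial g=O_E(1)$, and $\partial g=O_2(c)$ with $c=(|\xi|\jb\eta)^{-1}$.

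A second derivative has initial value $O(|\eta|^{-1})=O(c)$. Its forcing $f$ consists of terms $D^{-1}(\partial A)\partial g$ and $D^{-1}(\partial^2A)g$. Its forcing $h_n$ consists of terms $(\partial B_n)\partial g$ and $(\partial^2B_n)g$. All of these are $O_2(c)$ by \eqref{eq:coef} and \eqref{eq:D}.
\end{proof}

In particular, $g$ extends to $\eta\in\Z^3$ by continuity in $L^p(\Omega)$, and it vanishes at $\eta=0$. Near the lattice, $g$ and $\nabla_\eta g$ are bounded, and $|\xi|^{-1}$ is square-integrable. So the derivatives above are also the distributional derivatives on $\R^3$.

\subsection{Expansions of the symbol}
Set
\[
[h]_t=\big\|\jb k^{m+2}(1+\varrho_t^2|\eta|^2)^mh\big\|_{L^2_\eta\ell^2},\qquad[h]'_t=\sum_{j=0}^2t^{-j/2}[\nabla_\eta^jh]_t .
\]
Let $\tilde g$ and $\bar g$ be the symbols of $\widetilde\TT(0,t)$ and $\Gamma_{\nu t}(I+\MM_0)$. The field $\Phi_0$ is constructed in the next proof.

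\begin{lemma}\label{l:exp}
We have
\[
\big\|[g-\tilde g]_t\big\|_p\lesssim t^{-3/4}\quad(t\le4),\qquad\big\|[g-\bar g]_t\big\|_p\lesssim t^{-3/2}\quad(t\ge1).
\]
Moreover, $\|[h]'_t\|_p\lesssim t^{-5/4}$ for $h=g$ and all $t$, and for $h=\tilde g,\bar g$ in the respective ranges.
\end{lemma}

\begin{proof}
\emph{Step 1: Short times.} The $\tilde g_k$ are the Fourier coefficients of $x\mapsto e^{-t|\eta|^2+i\eta\cdot Z_t(x)}\gamma(\eta)$. Differentiating in $x$ gives $\||w_m\tilde g(t)|\|_p\lesssim|\eta|e^{-t|\eta|^2/2}$ for $t\le4$. So $\tilde g=O_2(1)$ on $[0,4]$. As a function of $x$, it solves
\[
\dd\tilde g=-(1+\mu)|\eta|^2\tilde g\,\dd t+\sum_ni(\sigma_n\cdot\eta)\tilde g\,\dd W^n,\qquad P_\eta\tilde g=\tilde g .
\]
Since $|P_{\eta+k}-P_\eta|\lesssim\jb k/\jb\eta$ and $\frac32\sum_l\theta_l^2|P_l\zeta|^2=|\zeta|^2$,
\[
\big|\big(A(\eta+k)-(1+\mu)|\eta|^2\big)P_\eta\big|\lesssim\jb k^3\jb\eta,\qquad\big|\big(b_{n,l}(\eta+k)-i\hat\sigma_n(l)\cdot\eta\big)P_\eta\big|\lesssim\jb k^2 .
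\]
Thus, on $[0,4]$, the difference $g-\tilde g$ solves the equation in Lemma \ref{l:energy} with zero initial value, with $h=O_2(1)$, and with an additional drift $\jb\eta O_2(1)$. By \eqref{eq:D} this drift equals $f_0+Df$ with $f_0,f=O_2(1)$. Hence $g-\tilde g=O_E(1)$ on $[0,4]$. Integration in $\eta$ and Minkowski's inequality give the first estimate.

\emph{Step 2: Fast components for long times.} The process $g^\sharp$ solves the equation in Lemma \ref{l:energy} with the fast projection and $h_n=B_ng^\flat$. Here $|h_n|\lesssim|\xi||g^\flat|$ and $g^\flat=O_E(|\xi|)$. We apply the lemma with $\lambda=1/8$ and with the forcing switched off after time $t$. This gives
\begin{equation}\label{eq:fast}
\big\||\jb k^m(1+\jb\eta^2\varrho_t^2)^mg^\sharp(t)|\big\|_p\lesssim\jb\eta e^{-t/8}+|\xi|^2e^{-|\xi|^2t/16}.
\end{equation}
As $\jb{k_*-l}\sim\jb\eta$, the integrands in \eqref{eq:slow} satisfy, for all $t\ge0$,
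\begin{equation}\label{eq:integrand}
\|g_{k_*-l}(t,\eta)\|_p\lesssim\jb\eta^{-m}\big(e^{-t/8}+|\xi|^2e^{-|\xi|^2t/16}\big).
\end{equation}

\emph{Step 3: The corrector.} Define $\hat\Phi(k)=\GG(\infty,-k)$ and $\Phi_0(x)=\sum_k\hat\Phi(k)e^{ik\cdot x}$. By \eqref{eq:integrand}, $\|\hat\Phi(k)\|_p\lesssim\jb k^{-m}$. Also $\hat\Phi(0)=0$. The field $\Phi_s$ is defined in the same way from $g(s,\cdot,\cdot)$.

By $\nabla_\eta g=O_E(1)$ and \eqref{eq:integrand}, the integrands at $\eta$ and at $-k_*$ differ in $L^p(\Omega)$ by
\[
\lesssim\jb\eta^{-m}\big(\min(|\xi|,e^{-t/8})+|\xi|^2e^{-|\xi|^2t/16}\big).
\]
Hence the BDG inequality gives
\begin{equation}\label{eq:Gconv}
\|\GG(t,\eta)-\hat\Phi(k_*)\|_p\lesssim\jb\eta^{-m}\big(|\xi|^{1/2}+e^{-t/8}\big).
\end{equation}

\emph{Step 4: The slow component.} With $A=A(\xi)$, the solution of \eqref{eq:slow} is
\[
g^\flat(t)=e^{-tA}\gamma(\xi)\big(\mathbf 1_{k_*=0}+\GG(t)\big)+\int_0^t\big(e^{-(t-t')A}-e^{-tA}\big)\gamma(\xi)\,\dd\GG(t').
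\]
The difference of exponentials is $\lesssim\min(1,|\xi|^2t')e^{-|\xi|^2(t-t')}$. By \eqref{eq:integrand} and BDG, the integral is $\lesssim\jb\eta^{-m}|\xi|^2e^{-|\xi|^2t/16}$ in $L^p(\Omega)$. By \eqref{eq:eddy}, $|(e^{-tA}-e^{-\nu t|\xi|^2})P_\xi|\lesssim t|\xi|^3e^{-t|\xi|^2}$. Using \eqref{eq:Gconv}, we obtain
\begin{equation}\label{eq:slowexp}
\big\|g^\flat(t)-e^{-\nu t|\xi|^2}\gamma(\xi)\big(\mathbf 1_{k_*=0}+\hat\Phi(k_*)\big)\big\|_p\lesssim\jb\eta^{-m}\big(|\xi|^{3/2}e^{-|\xi|^2t/16}+e^{-t/8}\big).
\end{equation}

\emph{Step 5: Conclusion.} We have
\[
\bar g_k=e^{-\nu t|\eta+k|^2}\gamma(\eta+k)\big(\mathbf 1_{k=0}+(1-\hat\psi(\eta))\hat\Phi(k)\big).
\]
Since $\hat\psi(\eta)\hat\Phi(k_*)=0$, the slow component of $\bar g$ is the term subtracted in \eqref{eq:slowexp}. For $t\ge1$, its fast components are $\lesssim e^{-t/8}\jb k^{-m}\jb\eta^{-m}$ in $L^p(\Omega)$. The $L^2(\R^3)$-norm of $|\xi|^ae^{-|\xi|^2t/16}$ is a multiple of $t^{-a/2-3/4}$ for $a>-3/2$. So \eqref{eq:fast} and \eqref{eq:slowexp} give the second estimate.

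The bounds on $[\tilde g]'_t$ and $[\bar g]'_t$ follow from the explicit formulas. The bound on $[g]_t$ then follows from the two estimates just proved. Finally, integrating Lemma \ref{l:der} in $\eta$ gives $\|[\nabla_\eta g]_t\|_p\lesssim t^{-3/4}$ and $\|[\nabla^2_\eta g]_t\|_p\lesssim t^{-1/4}$. For $t\le1$, the last bound uses $\sum_{k\in\Z^3}\jb k^{-2}(1+t|k|^2)^{-2}\lesssim t^{-1/2}$.
\end{proof}

\subsection{Uniformity in time -- Proof of Proposition \ref{p:lin}}\label{ss:kolm}
The function $(1+|z|/\sqrt r)^{-13/8}$ has $L^2$-norm $Cr^{3/4}$, and $\frac14+\frac{13}8=2\cdot\frac{15}{16}$. The Cauchy--Schwarz and H\"older inequalities and Plancherel's theorem therefore give the Carlson--Beurling type bound
\begin{equation}\label{eq:CB}
\tn{\Op(h)}_r\le C_mr^{3/4}[h]_r^{1/16}([h]'_r)^{15/16}.
\end{equation}
For fixed $s<t$, Lemma \ref{l:exp} now bounds the $L^p(\Omega)$-norms of $\tn{\TT}_r$, $\tn{\TT-\widetilde\TT}_r$ and $\tn\EE_r$ by
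\begin{equation}\label{eq:fixed}
r^{-1/2},\qquad r^{-1/2+1/32}\ \ (r\le4),\qquad r^{-1/2-1/64}\ \ (r\ge1),
\end{equation}
respectively.

We also need crude bounds on increments of length $a\le\min(1,r/2)$. By \eqref{eq:symbol} and $g=O_E(|\eta|)$,
\[
\big\|[g(s,t+a)-g(s,t)]_r\big\|_p\lesssim a^{1/2}\varrho_r^{-5}.
\]
After time $s+a$, the difference $g(s,\cdot)-g(s+a,\cdot)$ solves the homogeneous equation. Its initial value $g(s,s+a)-g(s,s)$ is $\lesssim a^{1/2}\jb\eta^3$ in every weighted norm. By Lemma \ref{l:energy}, the difference is $O_E(a^{1/2}\jb\eta^3)$. This gives the same bound for increments in $s$. With \eqref{eq:E2} and BDG, it also gives $\|\|\Phi_{s+a}-\Phi_s\|_{C^m}\|_p\lesssim a^{1/2}$ for $a\le1$. The increments of $\tilde g$ and $\bar g$ are then bounded from their formulas.

For integers $i\ge0$ and $j$, let $Q=\{0\le s\le2^i,\ 2^j\le r\le2^{j+1}\}$ and $L=2^{i+|j|+1}$. On $Q$ the norms $\tn\cdot_r$ and $\tn\cdot_{2^j}$ are uniformly equivalent. Let $\Xi$ be one of the three operator families, divided by its bound in \eqref{eq:fixed} at $r=2^j$. By \eqref{eq:CB}, in the norm $\tn\cdot_{2^j}$,
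\[
\|\Xi(z)\|_p\lesssim1,\qquad\|\Xi(z)-\Xi(z')\|_p\lesssim L^C|z-z'|^{1/32}\qquad(z,z'\in Q).
\]
Interpolating between these, the increments are also $\lesssim L^{64C\vartheta}|z-z'|^{2\vartheta}$. Take $\vartheta$ small and then $p$ large. Kolmogorov's continuity theorem gives $\|\|\Xi\|_{C^\vartheta(Q)}\|_p\lesssim L^{\delta/8}$, and this extends to all $p\ge2$ by H\"older's inequality. The same argument applies to $\Phi_s\in C^4$.

Let $K$ be a large multiple of $1+\sum L^{-\delta/4}\|\Xi\|_{C^\vartheta(Q)}$, where the sum runs over the four families and the admissible $i,j$. Each $(s,r)$ lies in a block with $L\le C(1+t)^2\varrho_r^{-2}$. This proves (a)--(d). \qed

\section{Global smooth solutions}\label{s:nonlin}

We take $m=2$ in Proposition \ref{p:lin} unless stated otherwise. We enlarge $K$ so that it dominates the $C^{1/2-\delta/5}([0,4])$-norms of the $W^n$. From now on, $K$ may be replaced by $C_\mu K^C$ from line to line. This preserves the form of its moment bounds, which imply $\P(K\ge x)\le C_\mu\exp(-x^\beta)$ with an absolute $\beta>0$. In the end we take $\kappa=1/K$, so that \eqref{eq:tail} holds.

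\subsection{Initial data and change of frame}

\begin{lemma}\label{l:data}
Let $b=\|u_0\|_{\BMO}^{1-\delta}\|u_0\|_{\BMO_1}^\delta$. If $h$ vanishes at $\eta=0$, then
\[
\sum_j\|\Op(h)G_j\|_\infty\le Cb\,(1+t)^\delta\,\tn{\Op(h)}_t .
\]
\end{lemma}

\begin{proof}
We have $\|\dot\Delta_ju_0\|_\infty\le C\|e^{a\Delta}u_0\|_\infty$ for $a\le4^{-j}$. Taking $a=4^{-j}$ and $a=\min(1,4^{-j})$ gives
\begin{equation}\label{eq:Gj}
\|G_j\|_\infty\le Cb\max(1,2^{-\delta j}).
\end{equation}
Each kernel $\check h_k$ has integral zero. The weight $(1+|z|/\sqrt t)^{1/4}$ in the norm, \eqref{eq:J} and Bernstein's inequalities give
\[
\|\Op(h)G_j\|_\infty\le C\,\tn{\Op(h)}_t\min\big((2^j\sqrt t)^{1/4},\,1,\,(2^j\varrho_t)^{-4}\big)\|G_j\|_\infty .
\]
It remains to sum over $j$.
\end{proof}

The symbols $g$, $\tilde g$ and $\bar g$ all vanish at $\eta=0$. For $0\le s<t\le4$ define
\[
\EE_0(s,t)F=\TT(s,t)(F\circ\Psi_s)-(\Gamma_{t-s}F)\circ\Psi_t .
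\]
In particular, $\EE_0(0,t)=\TT(0,t)-\widetilde\TT(0,t)$.

\begin{lemma}\label{l:frame}
For $0\le s<t\le4$,
\begin{gather}
\|\TT(s,t)\|\le K(t-s)^{-1/2},\label{eq:T0}\\
\|J_t(F\circ\Psi_s-F)\|_\infty\le Ks^{1/4}t^{-1/2}\|F\|_\infty,\label{eq:JPsi}\\
\Big\|\int_0^t\EE_0(s,t)F(s)\,\dd s\Big\|_\infty\le Kt^{-1/2+\delta}\|F\|_{Y_t}.\label{eq:E0int}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:T0} follows from Proposition \ref{p:lin}(b), since $\|\widetilde\TT(s,t)\|\le Cr^{-1/2}$.

For \eqref{eq:JPsi}, let $\chi$ be the kernel of $J_t$, and suppose that $\|Z_s\|_{C^1}\le\varrho_t/2$. Then $\Psi_s$ is a diffeomorphism, and
\[
|\chi(x-\Psi_s(y))\det\nabla\Psi_s(y)-\chi(x-y)|\le C\varrho_t^{-1}\|Z_s\|_{C^1}\chi(x-y).
\]
A change of variables in $J_tF$ bounds the left side of \eqref{eq:JPsi} by $C\varrho_t^{-1}\|Z_s\|_{C^1}\|F\|_\infty$. This bound is trivial if $\|Z_s\|_{C^1}>\varrho_t/2$. Since $\|Z_s\|_{C^1}\le Ks^{1/4}$, \eqref{eq:JPsi} follows.

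Similarly, if $\|\nabla Z_s\|_\infty\le1/2$, then
\begin{align*}
\widetilde\TT(s,t)(F\circ\Psi_s)(x)&=\int k_r\big(x-y+Z_t(x)-Z_s(x)\big)F(\Psi_s(y))\,\dd y,\\
(\Gamma_rF)(\Psi_t(x))&=\int k_r\big(x-y+Z_t(x)-Z_s(y)\big)F(\Psi_s(y))\det\nabla\Psi_s(y)\,\dd y .
\end{align*}
The arguments of $k_r$ differ by at most $\|\nabla Z_s\|_\infty|x-y|$. Put $a=\|Z_t-Z_s\|_\infty/\sqrt r$. Every $z$ on the segment between the arguments satisfies $\sqrt r+|x-y|\le2(1+a)(\sqrt r+|z|)$. So the two integrals differ by at most $C\|\nabla Z_s\|_\infty(1+a)^5r^{-1/2}\|F\|_\infty$. This bound is trivial if $\|\nabla Z_s\|_\infty>1/2$. Together with Proposition \ref{p:lin}(b), it yields
\begin{equation}\label{eq:E0}
\|\EE_0(s,t)\|\le Kt^{10\delta}r^{-1/2-\delta}.
\end{equation}

Estimate \eqref{eq:E0} handles the part $s\ge t/2$ of \eqref{eq:E0int}. We write the remaining part as
\begin{equation}\label{eq:split}
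\EE_0(0,t)\int_0^{t/2}F(s)\,\dd s+\int_0^{t/2}\big(\EE_0(s,t)-\EE_0(0,t)\big)F(s)\,\dd s .
\end{equation}
The first term is at most $Kt^{-1/2+10\delta}\|F\|_{Y_t}$, by \eqref{eq:J} and the Carleson part of the $Y_t$-norm. For the second term, note that $(\EE_0(s,t)-\EE_0(0,t))F$ equals
\[
\big(\TT(s,t)-\TT(0,t)\big)(F\circ\Psi_s)+\TT(0,t)(F\circ\Psi_s-F)-\big((\Gamma_{t-s}-\Gamma_t)F\big)\circ\Psi_t .
\]
By Proposition \ref{p:lin}(a),(d), \eqref{eq:JPsi} and \eqref{eq:E0}, this operator has norm at most $K\min(s^\vartheta t^{-2},t^{-1/2+9\delta})$. Its integral against $\dd s/s$ is at most $Kt^{-1/2+9\delta}\log(8/t)$.
\end{proof}

Let $v\in X_T$, $T\le4$, be a mild solution of the deterministic NSEs with viscosity $1$ and datum $u_0$. Put $V(t)=v(t)\circ\Psi_t$. Then $u=V+w$ solves \eqref{eq:mild} if and only if
\begin{equation}\label{eq:w}
w(t)=w_0(t)-\int_0^t\TT(s,t)\big[V\otimes w+w\otimes V+w\otimes w\big](s)\,\dd s,
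\end{equation}
where $w_0(t)=\sum_j\EE_0(0,t)G_j-\int_0^t\EE_0(s,t)(v\otimes v)(s)\,\dd s$. By the two lemmas,
\begin{equation}\label{eq:w0}
\|w_0(t)\|_\infty\le K\big(b+\|v\|_{X_T}^2\big)t^{-1/2+\delta}\qquad(t\le T).
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}
In cell variables, \eqref{eq:hyp} implies $\|u_0\|_{\BMO}\le c_0\nu$ and $\eps:=\|u_0\|_{\BMO_1}\le\kappa$. Hence $b\le C_\mu\eps^\delta$.

\emph{Step 1: Short times.} Since $\|u_0\|_{\BMO_2}\le C\eps$, the Koch--Tataru solution exists on $(0,4]$ and $\|v\|_{X_4}\le C\eps$. Consider \eqref{eq:w} in the norm $\sup_{t\le4}t^{1/2-\delta}\|w(t)\|_\infty$. By \eqref{eq:T0}, its linear part has norm at most $K\eps$, and its bilinear part has norm at most $K$. By \eqref{eq:w0}, the source has norm at most $K\eps^\delta$. If $\eps\le1/K$, the contraction principle gives a solution $u=V+w$ on $(0,4]$ with
\begin{equation}\label{eq:short}
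\|V(t)\|_\infty\le C\eps t^{-1/2},\qquad\|w(t)\|_\infty\le K\eps^\delta t^{-1/2+\delta}.
\end{equation}

Let $F_1$ be the restriction of $u\otimes u$ to $(0,1]$. For $t>1$, equation \eqref{eq:mild} reads $u=U-\mathcal B(u,u)$, where
\[
U(t)=\mathcal S(t)u_0-\int_0^1\TT(s,t)F_1(s)\,\dd s,\qquad\mathcal B(u,u')(t)=\int_1^t\TT(s,t)(u\otimes u')\,\dd s.
\]

\emph{Step 2: The bilinear estimate for long times.} Let $R\ge4$. For functions on $(1,\infty)$, extended by zero, define
\begin{align*}
\|u\|_*&=\|u(\cdot/\nu)\|_{X_\infty}+\sup_t\sqrt{\nu(t+R)}\,\|u(t)\|_\infty+\sup_t(t+R)^{1/2+2\delta}\osc u(t),\\
\|F\|_{**}&=\|F(\cdot/\nu)\|_{Y_\infty}+\sup_t\nu(t+R)\|F(t)\|_\infty ,
\end{align*}
where only time is rescaled. Then $\|u\otimes u'\|_{**}\le C\|u\|_*\|u'\|_*$. We claim that
\begin{equation}\label{eq:main-bil}
\Big\|\int_1^t\Gamma_{\nu(t-s)}F(s)\,\dd s\Big\|_*\le\big(C\nu^{-1}+C_\mu R^{-\delta}\big)\|F\|_{**}.
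\end{equation}
The first term of the norm is controlled by \eqref{eq:KT}, and so is the second for $t\ge R$. For $t\le R$, use $\int_1^t(\nu(t-s))^{-1/2}(\nu R)^{-1}\dd s\le2\nu^{-3/2}R^{-1/2}$. For the third term, use $\osc\Gamma_rF\le Cr^{-3/4}\|F\|_\infty$ and
\begin{equation}\label{eq:elem}
\int_1^t(t-s)^{-a}(s+R)^{-1}\dd s\le C_a(t+R)^{-a}\log(t+R)\qquad(0<a<1).
\end{equation}

Now let $F=u\otimes u'$ with $\|u\|_*=\|u'\|_*=1$, and write $\TT=\Gamma_{\nu r}+\Gamma_{\nu r}\MM_s+\EE$. The first term is covered by \eqref{eq:main-bil}. For the second,
\[
\|\MM_sF(s)\|_\infty\le Ks^\delta\osc F(s)\le K(s+R)^{-1-\delta}.
\]
Thus $\|\MM F\|_{**}\le KR^{-\delta}$, and \eqref{eq:main-bil} applies again.

For the third term, $\|\EE(s,t)\|\le Kt^\delta r^{-1/2-10\delta}$ for all $1\le s<t$. This is Proposition \ref{p:lin}(c) if $r\ge1$, and it follows from (a) if $r<1$. By \eqref{eq:elem}, this term contributes at most $K(t+R)^{-1/2-8\delta}$ in $L^\infty$, hence at most $KR^{-\delta}$ in $\|\cdot\|_*$.

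So $\mathcal B$ has norm at most $C\nu^{-1}+KR^{-\delta}$. We fix $R=4(K\nu)^{1/\delta}$ and obtain, with an absolute constant $C_1\ge1$,
\begin{equation}\label{eq:bil}
\|\mathcal B(u,u')\|_*\le C_1\nu^{-1}\|u\|_*\|u'\|_* .
\end{equation}

\emph{Step 3: The source term.} We claim that
\begin{equation}\label{eq:U}
\|U\|_*\le C\|u_0\|_{\BMO}+KR\eps^\delta .
\end{equation}
The function $e^{\nu t\Delta}u_0$ satisfies this bound. Indeed, the first term of its norm is at most $\|u_0\|_{\BMO}$. For the other two terms, use $\|e^{\nu t\Delta}u_0\|_\infty\le\eps$ if $1\le t\le R$, and $\|\nabla^je^{\nu t\Delta}u_0\|_\infty\le C(\nu t)^{-(1+j)/2}\|u_0\|_{\BMO}$, $j=0,1$, if $t\ge R$.

For $1<t\le4$, we have $U=u+\mathcal B(u,u)$ with $u$ from Step 1. Hence $\|U(t)\|_\infty\le K\eps^\delta$ there. For $t\ge4$,
\[
U(t)-e^{\nu t\Delta}u_0=\Gamma_{\nu(t-2)}H+U_1(t),
\]
where
\begin{align*}
H&=\sum_je^{2\nu\Delta}\MM_0G_j-\int_0^1e^{\nu(2-s)\Delta}(I+\MM_s)F_1(s)\,\dd s,\\
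U_1(t)&=\sum_j\EE(0,t)G_j-\int_0^1\EE(s,t)F_1(s)\,\dd s .
\end{align*}
Since $\|\Phi_0\|_{C^4}\le K$, integration by parts gives $\|e^{2\nu\Delta}\MM_0F\|_\infty\le K\min(\osc F,\|J_1F\|_\infty)$. With \eqref{eq:Gj}, this bounds the sum in $H$. The sum in $U_1$ is bounded by Lemma \ref{l:data} and Proposition \ref{p:lin}(c).

For the integrals, \eqref{eq:short}, \eqref{eq:JPsi} and the Carleson bound on $v$ give
\begin{equation}\label{eq:F1}
\sup_{s\le1}s\|F_1(s)\|_\infty+\sup_x\int_0^1|J_1F_1(s)|(x)\,\dd s\le K\eps^\delta .
\end{equation}
We freeze the operators at $s=0$, as in \eqref{eq:split}. The frozen parts are controlled by the second term in \eqref{eq:F1}. The remainders are controlled by the first term and Proposition \ref{p:lin}(d). Therefore
\[
\|H\|_\infty\le K\eps^\delta,\qquad\|U_1(t)\|_\infty\le K\eps^\delta t^{-1/2-8\delta}.
\]
These bounds, the second estimate in \eqref{eq:KT} and $\osc\Gamma_rH\le Cr^{-1}\|H\|_\infty$ prove \eqref{eq:U}.

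\emph{Step 4: Existence.} Choose the absolute constant $c_0$, and then $\kappa=1/K$, so small that $\|U\|_*\le\nu/(8C_1)$. By \eqref{eq:bil}, the equation $u=U-\mathcal B(u,u)$ has a solution with $\|u\|_*\le\nu/(4C_1)$. Joining it to the solution on $(0,1]$ gives a global solution of \eqref{eq:mild}. It satisfies \eqref{eq:bound} and \eqref{eq:class}, by this estimate and \eqref{eq:short}.

\emph{Step 5: Uniqueness.} Let $u,u'$ be mild solutions satisfying \eqref{eq:class}. By \eqref{eq:T0}, for small $t$ and some finite $C'$,
\[
\|(u-u')(t)\|_\infty\le K\int_0^t(t-s)^{-1/2}s^{-1/2}\big(\eps+C's^\delta\big)\|(u-u')(s)\|_\infty\,\dd s .
\]
Since $K\eps$ is small, the finite quantity $\sup_{t\le t_0}t^{1/2-\delta}\|(u-u')(t)\|_\infty$ vanishes for small $t_0$. After $t_0$ both solutions are locally bounded. Proposition \ref{p:lin}(a) and the singular Gronwall inequality then give $u=u'$.

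\emph{Step 6: Smoothness.} We use Proposition \ref{p:lin} for all $m$. The operators $\nabla\TT$ and $[\nabla,\TT]$ have symbols $i(\eta+k)g_k$ and $ikg_k$. So, on bounded time intervals, $\TT(s,t)$ maps $C^j_b$ to $C_b^{j+j'}$ with norm $O(r^{-(1+j')/2-\delta})$ for all integers $j,j'\ge0$. By interpolation, it gains half a derivative in the H\"older--Zygmund scale, with the integrable norm $O(r^{-3/4-\delta})$.

In \eqref{eq:mild}, the data term is smooth by Lemma \ref{l:data} applied to $\nabla^j\TT(0,t)$. The integral over $(0,t/2)$ is smooth by the freezing argument of Step 3 applied to $\nabla^j\TT$. Induction on the regularity, using the integral over $(t/2,t)$, shows that $u$ is locally bounded on $(0,\infty)$ with values in every $C_b^j$. Continuity in time follows from that of $\TT$. \qed

\subsection{Strong solutions -- Proof of Corollary \ref{c:main}}\label{ss:strong}
Part (1) is immediate from Theorem \ref{t:main}. For (2), let $\bar u=\int_{\T^3}u_0$. In the original variables, $u(t,x+t\bar u)-\bar u$ solves \eqref{eq:NS} with the Brownian motions $\int_0^te^{2\pi isk\cdot\bar u}\dd W^{k,\alpha}_s$. These have the same joint law as the $W^{k,\alpha}$. So we may assume $\bar u=0$.

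We first check that, on $\{\tau>s_0\}$, the strong solution is a mild solution starting from the deterministic time $s_0>0$. Let $F$ be a periodic trigonometric polynomial. By \eqref{eq:symbol}, $\TT(s,\cdot)F$ solves the linear It\^o equation with value $\p\dv F$ at time $s$. This includes lattice frequencies, because $A$ and $b_{n,l}$ extend continuously to the lattice, where they agree with the periodic coefficients.

Now let $F$ be bounded and progressively measurable, with finitely many modes. By the stochastic Fubini theorem, $\int_{s_0}^t\TT(s,t)F(s)\,\dd s$ solves the linear equation with forcing $\p\dv F$. Approximation by Fej\'er means extends both statements to $F$ with values in $C(\T^3)$. Here we use Proposition \ref{p:lin}(a) and the energy estimate for the linear equation. Localization and uniqueness for the linear equation give the claim.

Let $\kappa_{s_0}$ be the variable in Theorem \ref{t:main} for the noise shifted by $s_0$. Fix $a\in(0,c_0\nu-M)$ and consider the event
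\[
\big\{\tau>s_0,\ \ \|u(s_0)-u_0\|_{\BMO}\le a,\ \ \kappa_{s_0}\ge\eps_N+a\big\}.
\]
Theorem \ref{t:main} holds for all data simultaneously, so on this event it applies to the random datum $u(s_0)$. This datum is smooth. By uniqueness, $u$ coincides on $(s_0,\tau)$ with the global smooth mild solution. Hence $\tau=\infty$ a.s.\ on this event, by (S1). Letting $s_0\downarrow0$ and then $a\downarrow0$ proves (2). \qed

\begin{remark}
Conversely, let $u_0\in\BMO$ be periodic and deterministic, and let $s_0\in(0,1]$. The Picard iterates for \eqref{eq:w} are adapted. Hence, on the event \eqref{eq:hyp}, the mild solution at time $s_0$ equals a smooth field determined by the noise up to that time. The flow identity
\[
\TT(s,t)F=\TT(s_0,t)\nabla\Delta^{-1}\TT(s,s_0)F,\qquad s<s_0<t,
\]
holds for periodic trigonometric polynomials by uniqueness, and for continuous periodic $F$ by density. So $u$ is also a mild solution starting from $s_0$. By the preceding proof, it is the strong solution issued from $u(s_0)$.
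\end{remark}

\subsection{Failure of bounds on large balls -- Proof of Theorem \ref{t:nec}}
We use the following consequence of \cite[Theorem 1.1]{P}. There is an absolute constant $C_0$ such that, for every $L$, the deterministic NSEs with viscosity $1$ have a global smooth $2\pi$-periodic solution $v$ with
\[
\|v(0)\|_{\BMO}\le C_0\qquad\text{and}\qquad\|v(1)\|_\infty\ge2L .
\]

Rescale \eqref{eq:NS} by $2\pi$. The special weights \eqref{eq:theta} were used only in \eqref{eq:eddy}, which is needed only for long times. So Lemma \ref{l:frame} and \eqref{eq:w0} hold for every $\theta$ in the statement, with $K$ depending on $\theta$.

For integers $m\ge1$, let $v^m(t,x)=mv(m^2t,mx)$, $u_0^m=v^m(0)$ and $t_m=m^{-2}$. Then $b\le\|u^m_0\|_{\BMO}\le C_0$, and $\|v^m\|_{X_{t_m}}$ does not depend on $m$. Write \eqref{eq:w} for the unknown $m^{-1}w(t/m^2)$, $t\in(0,1]$. By \eqref{eq:T0} and \eqref{eq:w0}:
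\begin{itemize}
\item the integral kernel has norm at most $K(t-s)^{-1/2}$;
\item the coefficient $m^{-1}V$ is bounded independently of $m$;
\item the source is $O(m^{-2\delta}t^{-1/2+\delta})$.
\end{itemize}
Use the norm $\sup_te^{-at}t^{1/2-\delta}\|\cdot\|_\infty$. The linear part has norm at most $1/2$ if $a$ is large, depending only on $K$ and $v$. Hence, for large $m$, the contraction principle gives a solution with $m^{-1}\|w(t_m)\|_\infty=O(m^{-2\delta})$. For large $m$ the map $\Psi_{t_m}$ is a diffeomorphism. Therefore $\sqrt{t_m}\,\|u^m(t_m)\|_\infty\to\|v(1)\|_\infty\ge2L$. \qed

\section{The optimal exponential rate}\label{s:rate}

We return to the original variables on $\T^3$. In this section $\|\cdot\|_q$ is the norm of $L^q(\T^3)$. Note that $\|\nabla^j\sigma_n\|_\infty\lesssim N^j$.

\subsection{Difference quotients and enstrophy}
Let $\partial_i^Nf=N(f(\cdot+e_i/N)-f)$. These operators commute with every $B_n$. Define
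\[
Q_j(f)=\|\nabla^jf\|_2^2+\sum_{i=1}^3\|\nabla^j\partial_i^Nf\|_2^2 .
\]

\begin{lemma}[Two-scale Sobolev inequality]\label{l:sob}
We have $\|f\|_6^2\le C\big(Q_0(f)+N^{-2}Q_1(f)\big)$.
\end{lemma}

\begin{proof}
Divide $\T^3$ into cubes $I_z$ of side $1/N$, indexed by $z\in(\Z/N\Z)^3$. Let $\tilde f=(f,N^{-1}\nabla f)$ and $h_z=\|\tilde f\|_{L^2(I_z)}$. Sobolev's inequality on $I_z$ gives $\|f\|_{L^6(I_z)}\le CNh_z$. The discrete Sobolev inequality gives
\[
N\|h\|_{\ell^6}\le C\|h\|_{\ell^2}+CN\sum_i\|h_{\cdot+e_i}-h\|_{\ell^2}.
\]
Finally, $N|h_{z+e_i}-h_z|\le\|\partial_i^N\tilde f\|_{L^2(I_z)}$.
\end{proof}

Suppose that a divergence-free field $y$ solves $\dd y=(\Delta y+\p f)\,\dd t+\sum_nB_ny\circ\dd W^n$. In It\^o's formula for $\|\nabla y\|_2^2$, the noise contributes the drift
\[
\sum_n\jb{[B_n,\Delta]y,B_ny}\lesssim\big(N\|\nabla^2y\|_2+N^2\|\nabla y\|_2\big)\|\nabla y\|_2 .
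\]
Moreover, $|\jb{\Delta y,B_ny}|\lesssim N\|\nabla y\|_2^2$. Hence
\begin{equation}\label{eq:enstrophy}
\dd\|\nabla y\|_2^2+\tfrac32\|\nabla^2y\|_2^2\,\dd t\le\big(C\|f\|_2^2+C_\mu N^2\|\nabla y\|_2^2\big)\dd t+\dd\NN,
\end{equation}
where $\NN$ is a local martingale with $\dd[\NN]\le C_\mu N^2\|\nabla y\|_2^4\,\dd t$.

Take $y=u$ and use $\|(u\cdot\nabla)u\|_2^2\le C\|u\|_6^2\|\nabla u\|_2\|\nabla^2u\|_2$. It follows that
\[
e^{-\int_0^t(C_\mu N^2+C\|u\|_6^4)}\Big(\|\nabla u(t)\|_2^2+\int_0^t\|\nabla^2u\|_2^2\Big)
\]
is a non-negative local supermartingale on $[0,\tau)$. So it is a.s.\ bounded, and (S2) gives Serrin's criterion:
\begin{equation}\label{eq:serrin}
\|u\|_{L^4(0,\tau;L^6)}=\infty\quad\text{a.s.\ on }\{\tau<\infty\}.
\end{equation}
We shall also use the pathwise energy equality $\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2=\|u_0\|_2^2$. Finally, a real continuous local martingale starting from $0$, with quadratic variation at most $V$, exceeds $x$ with probability at most $e^{-x^2/(2V)}$.

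\subsection{The upper bound -- Proof of Theorem \ref{t:rate}(1)}\label{ss:upper}
We may assume $R\le1$. Write $Q_j=Q_j(u(t))$, and let $\eps=c_1R^4/M^2$ with a small absolute constant $c_1$. Let $\zeta$ be the first time at which $\int_0^t\|u\|_6^4=R^4$ or $Q_1=\eps N^4$, and let $\zeta=\tau$ if there is no such time. Note that $Q_1(u_0)\le CM^2N^2<\eps N^4$ for large $N$.

\emph{Step 1: A pathwise bound.} The field $y=\partial_i^Nu$ solves the equation above with
\[
f=-\big(u(\cdot+e_i/N)\cdot\nabla\big)y-(y\cdot\nabla)u .
\]
The noise does not appear in its energy balance. So
\[
\tfrac12\tfrac{\dd}{\dd t}\|y\|_2^2+\|\nabla y\|_2^2\le\|u\|_6\|y\|_3\|\nabla y\|_2\le\tfrac12\|\nabla y\|_2^2+C\|u\|_6^4\|y\|_2^2 .
\]
By Gronwall's inequality and the energy equality,
\begin{equation}\label{eq:Q0}
\sup_{t<\zeta}Q_0+\int_0^\zeta Q_1\le CM^2 .
\end{equation}
Summation by parts gives $\|\partial_i^Nu\|_2^2\le\|u\|_2\|\nabla\partial_i^Nu\|_2$, and hence $Q_0\le C\|u\|_2Q_1^{1/2}$. By Lemma \ref{l:sob} and \eqref{eq:Q0},
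\begin{equation}\label{eq:L4L6}
\int_0^\zeta\|u\|_6^4\le C\int_0^\zeta\big(Q_0^2+N^{-4}Q_1^2\big)\le CM^3\Big(\int_0^\tau\|u\|_2^2\Big)^{1/2}+C\eps M^2 .
\end{equation}

\emph{Step 2: Small scales.} Sum \eqref{eq:enstrophy} over $y=u$ and $y=\partial_i^Nu$. Before $\zeta$, Lemma \ref{l:sob} applied to $\nabla u$ gives
\[
\|(\partial_i^Nu\cdot\nabla)u\|_2^2\le C(Q_0Q_1)^{1/2}\big(Q_1+N^{-2}Q_2\big)\le CM\sqrt\eps\,\big(N^2Q_1+Q_2\big).
\]
The other nonlinear terms contribute at most $C\|u\|_6^2(Q_1Q_2)^{1/2}$, and $\|u\|_6^4\le C(M^4+\eps^2N^4)$. For small $c_1$ all terms containing $Q_2$ are absorbed, and we obtain
\[
\dd Q_1\le\big(C_\mu N^2+CM^4+C\eps^2N^4\big)Q_1\,\dd t+\dd\NN,\qquad\dd[\NN]\le C_\mu N^2Q_1^2\,\dd t .
\]
By \eqref{eq:Q0}, $Q_1\le\frac12\eps N^4+\NN$ up to time $\zeta$ if $N$ is large. Moreover, $[\NN]_\zeta\le C_\mu\eps M^2N^6$. Therefore
\begin{equation}\label{eq:Q1}
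\P\Big(\sup_{t<\zeta}Q_1>\tfrac34\eps N^4\Big)\le\exp\Big(-\frac{\eps N^2}{C_\mu M^2}\Big).
\end{equation}

\emph{Step 3: Large scales.} Let $0<|k|\le L$. The Fourier coefficient $\hat u_k\in k^\perp$ solves
\[
\dd\hat u_k=-A_k\hat u_k\,\dd t+f_k\,\dd t+\dd\NN_k,\qquad A_k=(2\pi N)^2A(k/N),\qquad|f_k|\le C|k|M^2 .
\]
By \eqref{eq:eddy}, $A_k\ge\nu|k|^2$ on $k^\perp$ for large $N$. The integrand of $\NN_k$ involves only the modes $k-Nl$ with $l\in\Lambda$. It is therefore at most $C_\mu LN^{-1}\|\nabla u\|_2$, and the quadratic variation of $\NN_k$ is at most $C_\mu L^2M^2N^{-2}$.

Thus, outside an event of probability $CL^3e^{-cN^2}$ with $c=c(\mu,L,M)>0$, we have $\sup_t|\NN_k|\le1/\nu$ for all these $k$. Diagonalize $A_k$ and integrate by parts in the stochastic convolution. This gives $|\hat u_k(t)|\le Me^{-\nu t}+CM^2/\nu$. The energy equality controls the modes $|k|>L$ and the times $t>T$. Hence, for every $T>0$,
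\[
\int_0^\tau\|u\|_2^2\le M^2e^{-T}+M^2L^{-2}+CL^3\big(M^2\nu^{-1}+TM^4\nu^{-2}\big).
\]
Choose $T$ and $L$, and then $\mu_0$, so that the right side of \eqref{eq:L4L6} is at most $R^4/2$ for $\mu\ge\mu_0$.

\emph{Step 4: Conclusion.} Outside the exceptional events in \eqref{eq:Q1} and Step 3, neither threshold in the definition of $\zeta$ is reached. So $\zeta=\tau$ and $\int_0^\tau\|u\|_6^4\le R^4/2$. Together with \eqref{eq:serrin}, this proves (1). \qed

\subsection{The lower bound -- Proof of Theorem \ref{t:rate}(2)}
We show that the effect of the noise can be suppressed at an entropy cost just above $N^2$. Fix a finite $T<T_*$ with $\|v\|_{L^4(0,T;L^6)}>R$, and let
\[
\mathcal A_N=\big\{\|u\|_{L^4(0,T\wedge\tau;L^6)}\ge R\big\}.
\]
If (2) fails, then $\P(\mathcal A_N)\le e^{-L_NN^2}$ along a subsequence, with $L_N\to\infty$. Put $\lambda=\sqrt{L_N}\,N^2$.

\emph{Step 1: Change of measure.} Let $\mathbf Q$ be the Girsanov measure under which $\dd W^n=-\lambda W^n\dd t+\dd\widetilde W^n$ on $[0,T]$, with Brownian motions $\widetilde W^n$. Its relative entropy with respect to $\P$ is $\frac12\lambda^2\mathbf E_{\mathbf Q}\int_0^T|W|^2\le7\lambda T$. The entropy inequality gives
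\[
\mathbf Q(\mathcal A_N)\le\frac{7\lambda T+\log2}{L_NN^2}\to0 .
\]
Under $\mathbf Q$, the process $W$ is an Ornstein--Uhlenbeck process. So $\mathbf E_{\mathbf Q}|W_t|^j\le C_j\lambda^{-j/2}$, and $N\sup_{t\le T}|W_t|^2\to0$ in $\mathbf Q$-probability.

\emph{Step 2: The weak formulation.} Let $\varphi$ be a divergence-free trigonometric polynomial. Summing over repeated indices, set
\[
\phi=\varphi+W^nB_n\varphi+\tfrac12W^nW^mB_nB_m\varphi .
\]
The Stratonovich chain rule gives
\[
\dd\jb{u,\phi}=\jb{\Delta u-(u\cdot\nabla)u,\phi}\,\dd t+\jb{u,r_n}\circ\dd W^n,
\]
where
\[
r_n=\partial_{W^n}\phi-B_n\phi=\tfrac12W^m[B_m,B_n]\varphi-\tfrac12W^mW^lB_nB_mB_l\varphi .
\]
In It\^o form,
\[
\jb{u,r_n}\circ\dd W^n=\jb{u,r_n}\,\dd\widetilde W^n-\lambda W^n\jb{u,r_n}\,\dd t+\tfrac12\jb{u,\partial_{W^n}r_n-B_nr_n}\,\dd t .
\]

Let $B^j$ denote any product of $j$ of the $B_n$, with $1\le j\le4$. Then $B^j\varphi$ has a bounded number of Fourier modes, and $\|\nabla^iB^j\varphi\|_\infty\lesssim N^{i+j-1}$. Here the constants may depend on $\varphi$. Moving one factor onto $u$ gives $|\jb{u,B^j\varphi}|\lesssim N^{j-2}\|\nabla u\|_2$ for $j\ge2$. By antisymmetry, the commutator term in $r_n$ contributes neither to $W^nr_n$ nor to $\partial_{W^n}r_n$. With $y=N|W|+N^2|W|^2$, we obtain
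\begin{gather*}
|\jb{u,r_n}|\lesssim N^{-1}y\|\nabla u\|_2,\qquad|\lambda W^n\jb{u,r_n}|\lesssim\lambda N|W|^3\|\nabla u\|_2,\\
|\jb{u,\partial_{W^n}r_n-B_nr_n}|\lesssim y\|\nabla u\|_2,\qquad N\|\phi-\varphi\|_\infty+\|\nabla(\phi-\varphi)\|_\infty\lesssim y .
\end{gather*}

Since $N\lambda^{-1/2}\to0$, both $y$ and $\lambda N|W|^3$ tend to zero in $L^2(\mathbf Q\otimes\dd t)$. Also $\sup_{t\le T}N^{-1}y\to0$ in $\mathbf Q$-probability. Combining this with the energy equality, we find that
\begin{equation}\label{eq:defect}
\sup_{t<T\wedge\tau}\Big|\jb{u(t)-u_0,\varphi}-\int_0^t\big(\jb{u,\Delta\varphi}+\jb{u\otimes u,\nabla\varphi}\big)\dd s\Big|\to0
\end{equation}
in $\mathbf Q$-probability.

\emph{Step 3: Conclusion.} By a diagonal argument, choose sample paths $u^N$ outside $\mathcal A_N$ along which \eqref{eq:defect} holds for every $\varphi$ in a Fourier basis. By \eqref{eq:serrin}, we may take them to be defined on all of $[0,T]$. They are bounded in $L^\infty_tL^2\cap L^2_tH^1$. By \eqref{eq:defect}, each Fourier coefficient is equi-Lipschitz up to an error that tends to zero uniformly.

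A subsequence therefore converges in $L^2((0,T)\times\T^3)$. The limit is a weak solution of the deterministic NSEs with viscosity $1$ and datum $u_0$. It lies in $L^\infty_tL^2\cap L^2_tH^1$, and its $L^4(0,T;L^6)$-norm is at most $R$. Weak solutions in this Serrin class are unique, so the limit equals $v$. This contradicts the choice of $T$. \qed

\end{document}
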